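\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\Gamma}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the support of embedded eigenfunctions of locally perturbed
periodic graph operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a local perturbation of a periodic self-adjoint graph
operator creates an eigenvalue inside a spectral band. Kuchment and
Vainberg proved that if the Floquet (Fermi) surface is irreducible,
then the eigenfunction has compact support, and they estimated its
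size. Their proof depends on the geometry of the real part of that
surface and on continuation from it into the complex domain. We give
a short proof that needs neither. It uses B\'ezout's identity in one
variable, Fubini's theorem, and the intermediate value theorem.

The factor $2|W|+1$ in the original estimate, where $W$ is a
fundamental domain, is lowered to the optimal $|W|-1$. Quantum graphs
are covered as well.

{\bf Mathematics Subject Classification:} 47A10, 47B39, 39A12, 34B45.

{\bf Keywords:} periodic graph, quantum graph, embedded eigenvalue,
Fermi surface, Laurent polynomial
\end{abstract}

\section{Introduction}

Solutions of equations on graphs need not have the unique continuation
property. As a result, a local defect in a periodic graph can support
an eigenfunction whose energy lies inside a spectral band. Kuchment
and Vainberg \cite{KV} showed that such an eigenfunction vanishes
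outside an explicitly bounded region, provided that the Floquet
surface at this energy is irreducible. Shipman's examples \cite{Sh}
show that irreducibility cannot be dropped. Liu \cite{Liu} established
it for discrete periodic Schr\"odinger operators on $\ZZ^n$, $n\geq2$,
with at most one exceptional energy when $n=2$. The algebraic side of
the subject is surveyed in \cite{SS}.

The Floquet transform of the eigenfunction is a rational function that
is square integrable on the unit torus, and the problem is to show
that it is a Laurent polynomial. This is done in four steps in
\cite{KV}, which refers to \cite{KV0} for the details. First, the
structure theory of analytic sets provides a smooth real hypersurface
inside the Floquet surface. Second, integrability forces the numerator
to vanish there to at least the same order as the denominator. Third,
this vanishing is continued, with its multiplicity, to the whole
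complex surface. Finally, the Nullstellensatz permits the division.
The later versions of the argument that we know \cite{IM,Liu,LMT} also
pass from the real surface to the complex one.

The purpose of this note is to do without these four steps. We write
the rational function in lowest terms and observe that its denominator
has no zeros on almost every coordinate circle of the torus. Almost
every two points of the torus are joined by a chain of such circles.
If the denominator were not a monomial, its zero set would be the
Floquet surface. That surface, however, separates the points where a
band function is below the eigenvalue from those where it is above.

Several ingredients are borrowed. The use of the Floquet transform and
Cramer's rule, the remark that the Floquet surface separates the
torus, and the reduction of the quantum case to the combinatorial one
follow \cite{KV}. The algebraic facts in Lemma \ref{L:algebra} are
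classical. The closest relative of Lemma \ref{L:sign} known to us is
in the work of Lind, Schmidt, and Verbitskiy
\cite[Sections 2, 3]{LSV}, which builds on \cite{AMS}. They use the
same B\'ezout identity, together with the dimension theory of
semialgebraic sets, to study quotients of Laurent polynomials with
absolutely convergent Fourier series. What we add is to combine this
identity with Fubini's theorem in each coordinate direction, which
makes dimensions and multiplicities unnecessary.

Section 2 contains the definitions and a self-contained proof of the
main result (Theorem \ref{T:main}). Section 3 treats quantum graphs
(Theorem \ref{T:quantum}). Comments on the hypotheses and on sharpness
are collected in the last section.

\section{Combinatorial graph case}

Let $\ZZ^n$ act freely on the vertex set $V$ of a graph $\GG$, with a
finite fundamental domain $W$. The {\em radius} $r(S)$ of a finite set
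$S\subset V$ is the least integer $N\geq0$ such that the cells $gW$
with $\|g\|_\infty\leq N$ cover $S$. We regard a function $u$ on $V$
as the family of vectors $u_g=(u(gv))_{v\in W}$, $g\in\ZZ^n$. A
periodic difference operator of finite order is then given by a finite
sum
$$
(Au)_g=\sum_{h\in\ZZ^n}A_hu_{g+h}
$$
with $|W|\times|W|$ matrices $A_h$. Let $R(A)$ be the least integer
$R\geq 0$ such that $A_h=0$ for $\|h\|_\infty>R$. This is the number
denoted by $r(\supp_W(A))$ in \cite{KV}.

The {\em Floquet transform}
$$
\widehat u(z)=\sum_{g\in\ZZ^n}u_gz^{-g}
$$
maps $l_2(V)$ unitarily onto $L_2(\TT^n,\CC^{|W|})$, where
$\TT^n=\{|z_1|=\dots=|z_n|=1\}$ carries the normalized Lebesgue
measure. It turns $A$ into multiplication by $A(z)=\sum A_hz^h$. If
$A$ is self-adjoint, this matrix is Hermitian on $\TT^n$, and its
eigenvalues $\lambda_1(z)\leq\dots\leq\lambda_{|W|}(z)$ are continuous
there. Their ranges are the {\em spectral bands}.

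Let $\LL=\CC[z_1^{\pm1},\dots,z_n^{\pm1}]$ be the ring of Laurent
polynomials. It has unique factorization, and its units are the
monomials $cz^g$, $c\neq0$. We write $Z(q)$ for the zero set of
$q\in\LL$ in $(\CC^*)^n$, where $\CC^*=\CC\setminus\{0\}$. If
$q\not\equiv0$, then $q\neq0$ almost everywhere on $\TT^n$.

\begin{definition}\label{D:surface}
The {\em Floquet surface} of $A$ at the energy $\lambda$ is
$\Phi_{A,\lambda}=Z(\det(A(z)-\lambda))$. An {\em irreducible surface}
is a set $Z(D)$, with $D\in\LL\setminus\{0\}$, that is not the union
of two strictly smaller algebraic subsets of $(\CC^*)^n$.
\end{definition}

Thus, as in \cite{KV}, a surface has dimension $n-1$ and does not fill
$(\CC^*)^n$ (see the first remark in Section 4).

We need two textbook facts. Their proofs are included to show that
nothing beyond Gauss's lemma is involved.

\begin{lemma}\label{L:algebra}
\begin{enumerate}
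\item If $p,q\in\LL$ are coprime and $1\leq k\leq n$, then there are
$a,b\in\LL$ such that $\rho=ap+bq$ is not identically zero and does
not depend on $z_k$.
\item If $Z(D)$ is an irreducible surface and $q$ is a divisor of $D$
other than a monomial, then $Z(q)=Z(D)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} 1. Let $K$ be the field of rational functions of
the variables other than $z_k$. By Gauss's lemma, $p$ and $q$ stay
coprime in the principal ideal domain $K[z_k^{\pm1}]$. Write
B\'ezout's identity there and clear the denominators.

2. Let $s$ be a prime factor of $q$, and write $D=s^lt$ with $t$
coprime to $s$. Since $Z(D)=Z(s)\cup Z(t)$ is irreducible, it suffices
to find a zero of $s$ that is not a zero of $t$. Some variable $z_k$
occurs in $s$ with two different exponents. Take $\rho=as+bt$ as in
part 1, and fix the other variables in $\CC^*$ so that $\rho$ and the
coefficients of these two powers of $z_k$ are non-zero. Then $s$ has a
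root $z_k\in\CC^*$, and at this point $bt=\rho\neq0$. \qed

\medskip
The next lemma is the key step.

\begin{lemma}\label{L:sign}
Let $p,q\in\LL\setminus\{0\}$ be coprime, with $p/q\in L_1(\TT^n)$. If
a continuous function $\mu:\TT^n\to\RR$ vanishes only at zeros of $q$,
then it does not take both signs.
\end{lemma}

\noindent{\bf Proof.} Fix $k$, and let $C_k(z)\subset\TT^n$ be the
circle through $z$ on which only the $k$th coordinate varies. With
$a,b,\rho$ from Lemma \ref{L:algebra},
$$
\frac{\rho}{q}=a\,\frac pq+b\in L_1(\TT^n).
$$
For almost every $z$, the function $\rho$ is a non-zero constant on
$C_k(z)$ and, by Fubini's theorem, $\rho/q$ is integrable over
$C_k(z)$. The reciprocal of a smooth function of one variable is not
integrable near a zero. Hence
\begin{equation}\label{E:circles}
q\mbox{ has no zeros on }C_k(z)\mbox{ for almost every }z\in\TT^n.
\end{equation}

Now pass from $x\in\TT^n$ to $y\in\TT^n$ one coordinate at a time,
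through the points
$$
x^{(k)}=(y_1,\dots,y_k,x_{k+1},\dots,x_n),\qquad k=0,\dots,n.
$$
Both $x^{(k-1)}$ and $x^{(k)}$ lie on $C_k(x^{(k)})$. Each map
$(x,y)\mapsto x^{(k)}$ is a coordinate projection. So by
(\ref{E:circles}), for almost every pair $(x,y)$ none of these $n$
circles contains a zero of $q$, and hence none contains a zero of
$\mu$. For such pairs the intermediate value theorem gives
$\mu(x)\mu(y)>0$. By continuity, $\mu(x)\mu(y)\geq0$ for all $x,y$.
\qed

\medskip
We can now state the theorem of Kuchment and Vainberg
\cite[Theorem 5]{KV}, with an improved constant.

\begin{theorem}\label{T:main}
Let $A$ be a self-adjoint periodic difference operator of finite
order, $S\subset V$ a finite set, and $B$ an operator such that
$\supp(Bu)\subset S$ for all $u$. Suppose that $\lambda$ is an
interior point of a spectral band of $A$ and that $\Phi_{A,\lambda}$
is an irreducible surface. Then every $f\in l_2(V)$ with
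$(A+B)f=\lambda f$ has finite support, and
\begin{equation}\label{E:main}
r(\supp f)\leq r(S)+(|W|-1)R(A)<r(S)+(2|W|+1)R(A).
\end{equation}
\end{theorem}

We derive it from a statement about the inhomogeneous equation, given
in a form that also serves for quantum graphs.

\begin{theorem}\label{T:inhom}
Let $M$ be a self-adjoint periodic difference operator of finite order
such that $\Phi_{M,0}$ is an irreducible surface. Suppose that some
continuous function $\mu:\TT^n\to\RR$ takes both signs and vanishes
only at points of $\Phi_{M,0}$. If $u\in l_2(V)$ and $\psi=Mu$ has
finite support, then so does $u$, and
$$
r(\supp u)\leq N:=r(\supp\psi)+(|W|-1)R(M).
$$
\end{theorem}

\noindent{\bf Proof of Theorem \ref{T:inhom}.} Let $D=\det M(z)$.
Multiplying $M(z)\widehat u=\widehat\psi$ by the adjugate matrix, we
get $D\widehat u=\adj M(z)\,\widehat\psi$. The entries of the adjugate
are, up to sign, minors of order $|W|-1$. So each non-zero component
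$F$ of $\widehat u$ satisfies $DF=P$, where $P\in\LL$ has all its
exponents in $[-N,N]^n$.

Write $F=P/D$ in lowest terms as $p/q$. Then $q$ divides $D$, and
$p/q\in L_2(\TT^n)\subset L_1(\TT^n)$. If $q$ were not a monomial,
Lemma \ref{L:algebra} would give $Z(q)=\Phi_{M,0}$, and $\mu$ would
contradict Lemma \ref{L:sign}. Thus $F\in\LL$, and $u$ has finite
support.

Since $D$ is real on $\TT^n$, its set of exponents is symmetric about
the origin. So the highest exponent of each $z_k$ in $D$ is
non-negative, and the lowest is non-positive. Highest exponents add
under multiplication, and so do lowest ones. Therefore $DF=P$ forces
the exponents of $F$ to lie in $[-N,N]^n$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T:main}.} Let $\lambda$ be
interior to the range of $\lambda_j$. Apply Theorem \ref{T:inhom} with
$$
M=A-\lambda,\qquad \mu=\lambda_j-\lambda,\qquad u=f,\qquad \psi=-Bf.
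$$
The second inequality in (\ref{E:main}) holds because $R(A)\geq1$:
otherwise $A(z)$ would be constant and every band would be a point.
\qed

\medskip
The same $M$ and $\mu$, with an arbitrary finitely supported $\psi$,
give \cite[Theorem 6]{KV}.

\section{Quantum graph case}

Now let $\GG$ be a metric graph with edges of finite length, on which
$\ZZ^n$ acts freely, preserving lengths, with finitely many orbits of
vertices and of edges. Consider $H=-d^2/dx^2+Q(x)$ with a real
periodic potential $Q\in L^2_{loc}(\GG)$ and the Neumann--Kirchhoff
conditions: functions are continuous, and their outgoing derivatives
add up to zero at each vertex.

A function $y$ is called {\em $z$-cyclic} if $y(gx)=z^gy(x)$ for all
$g\in\ZZ^n$. For $z\in\TT^n$, the operator $H$ on $z$-cyclic functions
has discrete spectrum $\lambda_1(z)\leq\lambda_2(z)\leq\dots$, and
each $\lambda_j$ is continuous \cite[Chapter 4]{BK}. The spectral
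bands are again the ranges of these functions.

\begin{definition}
The {\em Floquet surface} $\Phi_{H,\lambda}$ consists of those
$z\in(\CC^*)^n$ for which $Hy=\lambda y$ has a non-zero $z$-cyclic
solution.
\end{definition}

Let $W$ be a fundamental set of vertices, and let $\widetilde W$
consist of $W$ and all its neighbors. Then $R:=r(\widetilde W)$ is the
largest value of $\|g-g'\|_\infty$ for which an edge joins $gW$ to
$g'W$. The radius of a set of edges means the radius of the set of
their endpoints, and $r(\supp f)$ refers to the edges on which
$f\not\equiv0$.

\begin{theorem}\label{T:quantum}
Let $w\in L_2(\GG)$ vanish outside a finite set $S$ of edges. Suppose
that $\lambda$ is an interior point of a spectral band of $H$ and that
$\Phi_{H,\lambda}$ is an irreducible surface. Let $d$ be the number of
orbits of edges on which $\lambda$ is a Dirichlet eigenvalue of
$-d^2/dx^2+Q$. Then every eigenfunction $f\in L_2(\GG)$ of $H+w$ with
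eigenvalue $\lambda$ has compact support, and
$$
r(\supp f)\leq r(S)+(|W|+d)\,r(\widetilde W).
$$
\end{theorem}

Since $d$ is at most the number of edge orbits, the last term is
bounded independently of $\lambda$ and $w$. This gives Theorems 8--10
of \cite{KV}, the last of them by applying the case $d=0$ to a
subdivided graph.

\medskip
\noindent{\bf Proof of Theorem \ref{T:quantum}.} In each of the $d$
exceptional orbits, take an edge and a point on it where the Dirichlet
eigenfunction is non-zero. Make this point a vertex of degree two,
assign it to the cell of one endpoint of the edge, and repeat
periodically. A solution on the edge that vanishes at either endpoint
is a multiple of that eigenfunction, so $\lambda$ is not a Dirichlet
eigenvalue on either piece. The subdivision changes neither the
operators nor $R$ and $r(S)$. A cell now has $|W|+d$ vertices.

Every function $u$ on the vertices now has a unique continuous
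extension $Eu$ that solves $-y''+Qy=\lambda y$ on each edge. Let
$(Mu)(v)$ be the sum of the outgoing derivatives of $Eu$ at $v$. Then
$M$ is a periodic difference operator with $R(M)\leq R$. It is
self-adjoint, since for finitely supported $u$ integration by parts
gives
$$
\langle Mu,u\rangle=-\int_\GG\left(|(Eu)'|^2+(Q-\lambda)|Eu|^2\right)dx
\in\RR.
$$
The map $E$ commutes with shifts. It therefore identifies the
$z$-cyclic solutions of $Mu=0$ with those of $Hy=\lambda y$, and so
$\Phi_{M,0}=\Phi_{H,\lambda}$. If $\lambda$ is interior to the range
of the band function $\lambda_j$ of $H$, then $\mu=\lambda_j-\lambda$
meets the requirements of Theorem \ref{T:inhom}.

Let $u$ be the restriction of $f$ to the vertices. On the edges
outside $S$ we have $f=Eu$. Up to shifts, the restrictions of $f$ to
these edges lie in finitely many two-dimensional spaces. Their
endpoint values are thus bounded by a fixed multiple of their $L_2$
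norms, and $u\in l_2$. Also, $Mu$ vanishes at every vertex that does
not lie on an edge of $S$. Theorem \ref{T:inhom} gives
$$
r(\supp u)\leq r(S)+(|W|+d-1)R.
$$
If $f\not\equiv0$ on an original edge outside $S$, that edge contains
a vertex of $\supp u$. One of its endpoints is in the same cell as
this vertex, and the other is at most $R$ cells away. The estimate
follows. \qed

\section{Remarks and acknowledgments}

\begin{itemize}

\item The condition $D\not\equiv0$ in Definition \ref{D:surface} is
implicit in \cite{KV}, where the Floquet surface is taken to have
dimension $n-1$. It cannot be omitted. Let
$$
\eta=z_1+z_1^{-1}+z_2+z_2^{-1}-1,\qquad A(z)=\diag(\eta,\eta,0).
$$
Then $\lambda_2=\eta$, so $0$ is interior to a band. Yet every $l_2$
function supported on the third orbit is annihilated by $A$.

\item The first inequality in (\ref{E:main}) is sharp for all values
$|W|=m\geq2$ and $R(A)=R\geq1$. Take $n=3$, let $L$ be the Laplacian
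matrix of the path with $m$ vertices, and put
$$
U=\diag(1,z_3^R,\dots,z_3^{(m-1)R}),\qquad
A(z)=U(L+\eta\,e_1e_1^T)U^{-1}.
$$
Then $\det A(z)=\eta$. This polynomial is prime, because $z_1\eta$ is
a monic quadratic in $z_1$ whose discriminant is not a square. It
changes sign on the torus, so $0$ is interior to a band. Let
$\widehat f=z_3U(1,\dots,1)^T$ and $\psi=Af$. Then
$\widehat\psi=z_3\eta\,e_1$ and $\langle f,\psi\rangle=-1$. With
$Bu=\langle u,\psi\rangle\psi$ and $S=\supp\psi$ we obtain $(A+B)f=0$,
$r(S)=1$, and $r(\supp f)=1+(m-1)R$.

\item Kuchment and Vainberg point out that irreducibility can be
weakened: it suffices that each component of the Floquet surface
contain a piece of a smooth hypersurface of $\TT^n$. The present proof
covers this case too. If $q$ is not a monomial, then $Z(q)$ contains a
component, and so contains such a piece. The projection of this piece
along some coordinate direction has interior points, contrary to
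(\ref{E:circles}).

\item In Theorem \ref{T:inhom}, self-adjointness was used only to
count exponents. Those of $D$ never exceed $|W|R(M)$ in absolute
value, so the theorem holds for non-self-adjoint $M$ with $2|W|-1$ in
place of $|W|-1$.

\item The compact support theorems proved above are due to P.~Kuchment
and B.~Vainberg. The contribution of this note is the proof through
Lemma \ref{L:sign} and the improved constants.

\end{itemize}

\end{document}
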